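\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{punkt}{}[section]
\theoremstyle{plain}
\newtheorem{theorem}[punkt]{Theorem}
\newtheorem{proposition}[punkt]{Proposition}
\newtheorem{lemma}[punkt]{Lemma}
\newtheorem{corollary}[punkt]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[punkt]{Definition}
\newtheorem{example}[punkt]{Example}
\newtheorem{remark}[punkt]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\Sp{\mathcal{S}}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\G{\mathcal{G}}
\def\Y{\mathcal{Y}}
\def\Pol{\mathcal{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

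\begin{document}

\title[Products of Polynomial Ensembles]
{When Is a Product of Polynomial Ensembles \\ a Polynomial Ensemble?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kieburg and K\"osters proved that a product of independent bi-unitarily
invariant random matrices from polynomial ensembles is again from a polynomial
ensemble if all factors but one are of derivative type. We replace this
sufficient condition by a necessary and sufficient one, for every dimension
$n\ge2$ and every number of factors. For two factors their condition is
necessary. For three or more factors it is not: there are two further families,
both attached to the dihedral groups, and there are no others. We construct
probability ensembles in each of these families. We also characterize, without
any density or moment assumption, the bi-unitarily invariant random matrices
which preserve the class of polynomial ensembles.
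\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of what is known about the local statistics of products of complex random
matrices rests on a determinantal formula at finite matrix dimension. For
products of Ginibre matrices \cite{AKW}, and in many related models, the squared
singular values have a joint density of the form
\begin{equation}
\label{eq:PE}
f_{\rm SV}(a)=C\,\Delta_n(a)\det[w_j(a_k)]_{j,k=1,\dots,n},
\qquad a\in(0,\infty)^n,
\end{equation}
where $\Delta_n(a)=\prod_{j<k}(a_k-a_j)$. Kuijlaars and Stivigny \cite{KS} named
such densities \emph{polynomial ensembles} and showed that their form survives
multiplication by a Ginibre matrix. Truncated unitary factors were treated in
\cite{KKS}, and the correlation kernels in \cite{CKW}.

Kieburg and K\"osters \cite{KKa,KKb} found the mechanism behind these results.
They call the ensemble \eqref{eq:PE} \emph{of derivative type} if
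\begin{equation}
\label{eq:DT}
w_j=D^{j-1}\omega,\qquad D:=-a\,\frac{d}{da},
\end{equation}
for a single weight $\omega$. Their transfer theorem \cite[Theorem 3.3]{KKb}
states that multiplication by an independent matrix of derivative type maps
polynomial ensembles to polynomial ensembles. Analogues have since been proved
for sums of Hermitian matrices \cite{KR}, for further symmetry classes
\cite{FKK}, for products of rectangular and Hermitian matrices \cite{Kieburg},
and for pseudo-unitary matrices \cite{WW}. The admissible weights $\omega$ were
identified with P\'olya frequency functions in \cite{FKK}, whence the alternative
name \emph{P\'olya ensembles}. Recent work describes the multiple orthogonal
polynomial ensembles of derivative type \cite{Wolfs} and extends the notion to
biorthogonal ensembles \cite{CZ}.

These transfer theorems give sufficient conditions. It is noted in
\cite{FKK,Kieburg} that a product of two general polynomial ensembles need not be
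polynomial, but we know of no criterion which decides when it is. The obvious
conjecture is that $X_1\cdots X_M$ is polynomial exactly when at most one factor
fails to be of derivative type. We show that this is true for $M=2$ and false
for every $M\ge3$, and we determine all exceptions.

The smallest exception is easy to write down. Let $X_1,X_2,X_3$ be independent
complex $2\times2$ matrices with densities proportional to $e^{-\tr gg^*}$ times
\begin{equation}
\label{eq:example}
\det(2+gg^*)-1,\qquad \det(2+gg^*)-3,\qquad \tr gg^*+3,
\end{equation}
respectively. Each is from a polynomial ensemble, none is of derivative type, and
no product of two of them is polynomial. Nevertheless $X_1X_2X_3$ is from a
polynomial ensemble. The reason is that the Klein four-group is the union of
three subgroups of order two. More generally, the dihedral group of order $2m$ is
the union of its rotation subgroup and $m$ subgroups of order two, and this
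partition produces two families of $m+1$ ensembles with a polynomial product.
Our main result, Theorem~\ref{thm:main}, says that the transfer theorem and these
two families account for all cases.

As in \cite{KKb}, we start from the spherical transform. It turns the problem
into the question of when a product of functions $\det[f_j(s_k)]/\Delta_n(s)$ has
the same form again. Such quotients are familiar as Schur polynomials and as KP
tau functions, see e.g.\ \cite{HO}, and their factorization in the monomial case
was studied in \cite{DZ}. Here the $f_j$ are arbitrary Mellin transforms. We show
that the equation forces their ratios to be rational, and that the resulting
covering of the Riemann sphere has a regular or Frobenius monodromy group. That
such coverings have a Galois closure of genus at most one is known, see
\cite{Guralnick}, and \cite{Pakovich} for the rational functions with this
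property; we include the short computation. The reality of the weights then
leaves only the dihedral groups.

Section~\ref{sec:prelim} fixes the notation and collects the tools.
Section~\ref{sec:main} contains the classification and its consequences.
The exceptional ensembles are constructed in Section~\ref{sec:existence}, and the
functional equation is solved in Section~\ref{sec:alternants}. We close with some
open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n\ge2$. All random matrices take values in $\GL(n,\C)$ and are
bi-unitarily invariant, and the factors of a product are independent. We write
$\doteq$ for equality up to a non-zero constant factor, and $\Pol_d$ for the
complex polynomials of degree at most $d$.

\subsection{Weights \& Transforms}

Let $L^{1,d}$ be the space of complex functions $\omega$ on $(0,\infty)$ such that
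$\omega$ and its distributional derivatives $D\omega,\dots,D^d\omega$ are
functions which are integrable against $a^{c-1}da$ for all $c\in[1,n]$. This is
the complexification of the space $L^{1,d}_{[1,n]}(\R_+)$ of \cite{KKb}. The
Mellin transform $\M\omega(s)=\int_0^\infty\omega(a)a^{s-1}da$ is holomorphic on
the strip
\[
\Sigma:=\{s\in\C:\ 1<\re s<n\}
\]
and continuous on its closure. It maps the multiplicative convolution
$\circledast$ to the pointwise product, so $\A:=\M L^{1,0}$ is an algebra. By
Fourier transformation in the variable $\ln a$, a function $\omega\in L^{1,0}$
lies in $L^{1,d}$ if and only if $s^j\M\omega\in\A$ for all $j\le d$, and then
$\M(D^j\omega)=s^j\M\omega$.

Let $g\in\GL(n,\C)$ have the squared singular values $a_1,\dots,a_n$, and let
$R_{jj}(g)>0$ be the diagonal entries in its QR decomposition. With
$\varrho:=(1,\dots,n)$, the spherical function is
\begin{equation}
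\label{eq:psi}
\psi_s(g):=\frac{\Delta_n(\varrho)\det[a_j^{s_k-1}]}{\Delta_n(s)\Delta_n(a)}
=\int_{{\rm U}(n)}\prod_{j=1}^nR_{jj}(gk)^{2(s_j-n+j-1)}\,d^*k,
\end{equation}
see \cite[Chapter IV]{Helgason}. The \emph{spherical transform} of a random matrix
is $\Sp_X(s):=\E\,\psi_s(X)$. This is the transform of \cite{KKb} with every
argument shifted by $(n-1)/2$; in particular $\Sp_X(\varrho)=1$. We use it on
\[
\Pi:=\{s\in\overline\Sigma{}^{\,n}:\ \re s_1,\dots,\re s_n\text{ are distinct}\}
\]
and need two standard facts, see \cite[Section 2.2]{KKb}.
\begin{enumerate}[(i)]
\item \emph{Multiplication theorem.} We have $\Sp_{X_1X_2}=\Sp_{X_1}\Sp_{X_2}$.
For real $s$ this holds in $(0,\infty]$, because $\psi_s>0$. Since
$|\psi_s|\le\psi_{\re s}$, it holds at every complex $s$ such that the transforms
are finite at $\re s$.
\item \emph{Uniqueness theorem.} An integrable bi-unitarily invariant density is
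determined by its transform on $\varrho+i\R^n$.
\end{enumerate}

\subsection{Alternants}

Let $W$ be an $n$-dimensional complex space of meromorphic functions on a domain
in $\C$, with basis $f_1,\dots,f_n$. Up to a constant it determines the function
\[
\tau_W(s):=\frac{\det[f_j(s_k)]_{j,k=1,\dots,n}}{\Delta_n(s)}.
\]
For a meromorphic $u\ne0$ we call $uW$ a \emph{multiple} of $W$; it satisfies
$\tau_{uW}\doteq\tau_W\prod_ku(s_k)$. We call $W$ \emph{trivial} if it is a
multiple of $\Pol_{n-1}$. On a vertical strip, a function $f$ is \emph{real} if
$f(\bar s)=\overline{f(s)}$, and $W$ is \emph{real} if it has a basis of real
functions. For $n\ge3$ and $\sigma=(\sigma_3,\dots,\sigma_n)$ put
\[
W^\sigma:=\{f\in W:\ f(\sigma_3)=\dots=f(\sigma_n)=0\}.
\]

\begin{lemma}[Basic Properties of Alternants]
\label{lem:alt}\
\begin{enumerate}[(a)]
\item $\tau_W$ determines $W$. In particular, on a vertical strip, $W$ is real if
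a non-zero constant multiple of $\tau_W$ is real at real arguments.
\item $W$ is trivial if and only if $\partial_1\partial_2\ln\tau_W\equiv0$.
\item For $\sigma$ outside a proper analytic subset, $\dim W^\sigma=2$ and
\begin{equation}
\label{eq:restrict}
\tau_W(s,t,\sigma)\doteq
\frac{\tau_{W^\sigma}(s,t)}{\prod_{j=3}^n(s-\sigma_j)(t-\sigma_j)}.
\end{equation}
If $W$ is non-trivial, so is $W^\sigma$ for $\sigma$ outside a proper analytic
subset.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $p_1,\dots,p_n$ with $\det[f_j(p_k)]\ne0$. Replacing one $p_k$ at a
time by a variable gives a Lagrange basis of $W$. For the second claim, note that
$W$ and its complex conjugate have the same $\tau$.

(b) Necessity is clear. Conversely, by symmetry all mixed second derivatives of
$\ln\tau_W$ vanish. Near a point $(p,\dots,p)$ at which the Wronskian is finite
and non-zero, we therefore have $\tau_W\doteq\prod_ku(s_k)$. By (a),
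$W=u\Pol_{n-1}$ near $p$, and this extends by analytic continuation.

(c) Extend a basis of $W^\sigma$ to a basis of $W$. The determinant becomes block
triangular, which gives \eqref{eq:restrict}. The last claim follows from
\eqref{eq:restrict} and (b).
\end{proof}

\subsection{Polynomial Ensembles}

Following \cite{KKb}, we say that $X$ is \emph{polynomial} if its squared singular
values have a probability density \eqref{eq:PE} with real weights
$w_j\in L^{1,0}$. We then put $W(X):=\spn_\C(\M w_1,\dots,\M w_n)$, which is a real
space.

\begin{lemma}[Spherical Transform of a Polynomial Ensemble]
\label{lem:transform}
If $X$ is polynomial, then $\Sp_X$ converges absolutely on $\Pi$ and
$\Sp_X\doteq\tau_{W(X)}$. Conversely, if $X$ has a density and
$\Sp_X\doteq\tau_W$ on $\Pi$ for an $n$-dimensional space $W\subset\A$, then $X$ is
polynomial and $W(X)=W$.
\end{lemma}

\begin{proof}
The first claim is \cite[Proposition 3.1]{KKb}: the factor $\Delta_n(a)$ cancels,
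and Andr\'eief's identity applies. This computation does not use positivity. In
the converse, $W$ is real by Lemma~\ref{lem:alt}(a), so it is spanned by the
Mellin transforms of real weights. For a suitable $C$, the signed density
\eqref{eq:PE} built from these weights has the transform $\Sp_X$. Now apply the
uniqueness theorem.
\end{proof}

\begin{definition}[Type of an Ensemble]
Let $V$ be an $n$-dimensional space of polynomials without a common zero, and let
$d$ be the largest degree occurring in $V$. A polynomial random matrix is
\emph{of type $V$ with weight $\omega\in L^{1,d}$} if the complex span of its
weights is $\{p(D)\omega:\ p\in V\}$.
\end{definition}

Type $\Pol_{n-1}$ is the derivative type \eqref{eq:DT}; there $\omega$ is real up
to a constant factor. The next lemma shows that the smoothness of $\omega$ is
automatic.

\begin{lemma}[Recognition of the Type]
\label{lem:type}
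A polynomial random matrix $X$ is of type $V$ if and only if $W(X)$ is a multiple
of $V$. In particular, $X$ is of derivative type if and only if $W(X)$ is trivial.
\end{lemma}

\begin{proof}
Necessity is clear. Let $W(X)=uV$, and choose coprime $p,q\in V$ with $\deg p=d$.
The map $(\alpha,\beta)\mapsto\alpha p+\beta q$ from $\Pol_{d-1}^2$ to
$\Pol_{2d-1}$ is injective, hence bijective. So for $0\le j\le d$ there are
$\alpha,\beta\in\Pol_{d-1}$ with
\[
s^ju=\frac{\alpha(s)}{(s+1)^{d-1}}\,pu+\frac{\beta(s)}{(s+1)^{d-1}}\,qu .
\]
Both fractions are polynomials in $1/(s+1)$, which is the Mellin transform of
$a\mathbf 1_{(0,1)}(a)$. Thus $s^ju\in\A$ for all $j\le d$, that is, $u=\M\omega$
with $\omega\in L^{1,d}$.
\end{proof}

\section{Main Results}
\label{sec:main}

We first describe the exceptional types. For coprime polynomials $A,B$ with
non-constant ratio and for $\gamma\ne0$, put
\begin{align*}
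\V(A,B)&:=\spn\{A^jB^{n-1-j}:\ 0\le j\le n-1\},\\
\V^{\rm I}_\gamma(A,B)&:=\V(A^2+\gamma B^2,\,AB),\\
\V^{\rm II}_\gamma(A,B)&:=\spn\{A^n+(-1)^n\gamma B^n,\ \ A^jB^{n-j}:\ 1\le j\le n-1\}.
\end{align*}
None of these spaces has a common zero. The last two coincide for $n=2$.

\begin{definition}[Dihedral Families]
\label{def:dihedral}
Let $m\ge2$ and $\zeta:=e^{2\pi i/m}$. Let $A,B\in\Pol_1$ be linearly independent,
and fix $\bullet\in\{{\rm I},{\rm II}\}$. The $m+1$ spaces
\begin{equation}
\label{eq:dihedral}
\V^\bullet_{\zeta}(A,B),\quad\V^\bullet_{\zeta^2}(A,B),\quad\dots,\quad
\V^\bullet_{\zeta^m}(A,B),\quad\V(A^m,B^m)
\end{equation}
form a \emph{dihedral family}. We say that $m+1$ polynomial random matrices form a
dihedral family if, in some order, they have these types. Their weights
$\omega$ may be different.
\end{definition}

Each space in \eqref{eq:dihedral} has no common zero and contains a polynomial of
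degree at least $n$. Hence it is non-trivial, and no member of a dihedral family
is of derivative type.

\begin{proposition}[Dihedral Identity]
\label{prop:identity}
The product of the functions $\tau_V$ over the spaces $V$ in \eqref{eq:dihedral}
is $\tau_{\V^\bullet_1(A^m,B^m)}$, up to a constant factor.
\end{proposition}

\begin{proof}
For the moment let $A,B$ have any degree, and write $A_k=A(s_k)$, $B_k=B(s_k)$.
Vandermonde's formula gives
\begin{equation}
\label{eq:tauV}
\tau_{\V(A,B)}\doteq\prod_{j<k}\frac{A_kB_j-A_jB_k}{s_k-s_j},\qquad
\tau_{\V^\bullet_\gamma(A,B)}\doteq\tau_{\V(A,B)}\;q^\bullet_\gamma(A,B),
\end{equation}
where
\begin{equation}
\label{eq:q}
q^{\rm I}_\gamma(A,B):=\prod_{j<k}(A_jA_k-\gamma B_jB_k),\qquad
q^{\rm II}_\gamma(A,B):=\prod_kA_k-\gamma\prod_kB_k .
\end{equation}
For I this follows from
\[
(A_k^2+\gamma B_k^2)A_jB_j-(A_j^2+\gamma B_j^2)A_kB_k
=(A_kB_j-A_jB_k)(A_jA_k-\gamma B_jB_k),
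\]
and for II from linearity in the row of $A^n+(-1)^n\gamma B^n$. If
$A,B\in\Pol_1$, then $\tau_{\V(A,B)}$ is constant. It remains to note that
$q^\bullet_1(A^m,B^m)=\prod_{l=1}^mq^\bullet_{\zeta^l}(A,B)$.
\end{proof}

The core of the paper is the converse. Its proof is postponed to
Section~\ref{sec:alternants}.

\begin{theorem}[Products of Alternants]
\label{thm:alt}
Let $r\ge2$, and let $W_1,\dots,W_r,W$ be $n$-dimensional spaces of meromorphic
functions on a vertical strip. Suppose that $W_1,\dots,W_r$ are real and
non-trivial and that
\begin{equation}
\label{eq:FE}
\tau_{W_1}\cdots\tau_{W_r}\doteq\tau_W .
\end{equation}
Then $r=m+1\ge3$, and $W_1,\dots,W_r$ are, in some order, multiples of the spaces
of a dihedral family.
\end{theorem}

\begin{theorem}[Complete Transfer Theorem]
\label{thm:main}
Let $X_1,\dots,X_M$ be independent polynomial random matrices of dimension
$n\ge2$. The product $X_1\cdots X_M$ is polynomial if and only if one of the
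following holds.
\begin{enumerate}[(a)]
\item At most one factor is not of derivative type.
\item The factors which are not of derivative type form a dihedral family.
\end{enumerate}
In case (b), if $X_i$ has the weight $\omega_i$, the product is of type
$\V^\bullet_1(A^m,B^m)$ with weight $\omega_1\circledast\dots\circledast\omega_M$.
Case (b) occurs for every $n\ge2$, every $m\ge2$ and both choices of $\bullet$.
\end{theorem}

\begin{proof}
Suppose that the product is polynomial. By Lemma~\ref{lem:transform} and the
multiplication theorem, $\prod_i\tau_{W(X_i)}\doteq\tau_{W(X_1\cdots X_M)}$ on
$\Pi$, and hence on $\Sigma^n$. A factor of derivative type contributes
$\prod_k\M\omega_i(s_k)$, which we absorb by dividing the space on the right by
$\M\omega_i$. By Lemma~\ref{lem:type}, the remaining spaces are non-trivial. If
there are at least two of them, Theorem~\ref{thm:alt} and Lemma~\ref{lem:type}
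give (b).

The sufficiency of (a) is \cite[Theorem 3.3]{KKb}, applied repeatedly. Assume (b),
with $\omega_i\in L^{1,d_i}$ and $d_i$ the degree of the type of $X_i$. Put
$\omega:=\omega_1\circledast\dots\circledast\omega_M$. By
Proposition~\ref{prop:identity},
\[
\Sp_{X_1\cdots X_M}\doteq\tau_W,\qquad W:=\M\omega\cdot\V_1^\bullet(A^m,B^m).
\]
Since $\A$ is an algebra, $s^j\M\omega\in\A$ for all $j\le\sum_id_i$. The degree of
$\V^\bullet_1(A^m,B^m)$ is $m$ times that of $\V^\bullet_\gamma(A,B)$, so it is at
most $\sum_id_i$. Thus $W\subset\A$, and Lemma~\ref{lem:transform} applies.
The last claim is Proposition~\ref{prop:existence} below.
\end{proof}

\begin{corollary}[Converse for Two Factors]
\label{cor:two}
The product of two independent polynomial random matrices is polynomial if and
only if one of them is of derivative type. Consequently, every class of
polynomial ensembles which is closed under multiplication consists of ensembles of
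derivative type.
\end{corollary}

\begin{proof}
A dihedral family has at least three members. For the second claim, multiply a
member of the class by an independent copy.
\end{proof}

Next we drop the assumption that the multiplier is polynomial. For a measure
$\mu$ on $(0,\infty)$, write $\M\mu(s)=\int a^{s-1}\mu(da)$. Recall that a Ginibre
matrix $Z$ has $\Sp_Z(s)=\prod_k\Gamma(s_k)/\Gamma(k)$.

\begin{theorem}[Matrices Preserving Polynomial Ensembles]
\label{thm:preserver}
Let $X$ be any bi-unitarily invariant random matrix in $\GL(n,\C)$. The following
are equivalent.
\begin{enumerate}[(i)]
\item $XY$ is polynomial for every polynomial $Y$.
\item $XZ$ is polynomial for a Ginibre matrix $Z$, and $XY$ is polynomial for one
polynomial $Y$ which is not of derivative type.
\item There is a probability measure $\mu$ on $(0,\infty)$ with
$\M\mu(n)<\infty$ such that $\Sp_X$ converges on $\Pi$ and equals
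$\prod_k\M\mu(s_k)/\M\mu(k)$.
\end{enumerate}
In this case $\mu$ is the law of $R_{nn}(X)^2$, and $XY$ has the weights
$\mu\circledast w_j$ if $Y$ has the weights $w_j$.
\end{theorem}

\begin{proof}
Since there are polynomial ensembles which are not of derivative type, (i) implies
(ii). Assume (ii). The multiplication theorem for $XZ$ shows that $\Sp_X$ converges
on $\Pi$ and that $\Sp_X\doteq\tau_{W'}$ with $W':=\Gamma^{-1}\cdot W(XZ)$, where
$\Gamma^{-1}=1/\Gamma$. This space is real, and
$\tau_{W'}\tau_{W(Y)}\doteq\tau_{W(XY)}$. As $W(Y)$ is non-trivial,
Theorem~\ref{thm:alt} forces $W'=u\Pol_{n-1}$. Here $u\in W'$ is holomorphic on
$\Sigma$ and continuous on $\overline\Sigma$, and $\Sp_X(s)=\prod_ku(s_k)/u(k)$.

Now take $s=(n,n-1,\dots,2,t)$. By \eqref{eq:psi},
\[
\E\,R_{nn}(X)^{2(t-1)}=u(t)/u(1),\qquad t\in[1,n]\setminus\{2,\dots,n\}.
\]
Let $\mu$ be the law of $R_{nn}(X)^2$. Fatou's lemma gives $\M\mu(n)<\infty$, and
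analytic continuation gives $\M\mu=u/u(1)$. This is (iii).

Finally, (iii) yields $\Sp_{XY}\doteq\tau_W$ with $W=\M\mu\cdot W(Y)\subset\A$. The
product $XY$ has a density because $Y$ has one, so Lemma~\ref{lem:transform} gives
(i).
\end{proof}

The implication from (iii) to (i) is the argument of \cite{KKb} with a measure in
place of a smooth weight. The new part is that the factorization is necessary, and
that two test matrices suffice to detect it.

\section{Dihedral Ensembles}
\label{sec:existence}

Proposition~\ref{prop:identity} is purely algebraic and does not address
positivity. We now show that dihedral families of probability ensembles exist. They
can be chosen arbitrarily close to the Cauchy--Lorentz ensemble, which is the law
of $Z_1Z_2^{-1}$ for two Ginibre matrices.

\begin{proposition}[Existence of Dihedral Families]
\label{prop:existence}
Fix $n\ge2$, $m\ge2$ and $\bullet\in\{{\rm I},{\rm II}\}$, and put
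\[
A(s)=e^{i}(1+i\varepsilon s),\qquad B(s)=e^{-i}(1-i\varepsilon s),\qquad
\omega(a)=(1+a)^{-n-1}.
\]
For all small $\varepsilon>0$ and every space $V$ in \eqref{eq:dihedral}, there is a
polynomial random matrix of type $V$ with weight $\omega$.
\end{proposition}

\begin{proof}
Conjugating the coefficients exchanges $A$ and $B$. Since $|\zeta|=1$, each $V$ in
\eqref{eq:dihedral} is therefore real. By \eqref{eq:tauV} and \eqref{eq:q}, we have
$\tau_V(s)\doteq t_V(\varepsilon s)$ with a polynomial $t_V$ which does not depend
on $\varepsilon$. The value $t_V(0)$ is a product of numbers of the forms
\[
1-\zeta^l\ \ (0<l<m),\qquad e^{2i}-\zeta^le^{-2i},\qquad e^{ni}-\zeta^le^{-ni}.
\]
None of them vanishes, because $e^i$ is not a root of unity. Hence $V$ has a real
basis $v_1,\dots,v_n$ with
\[
Q_\varepsilon(s):=\det[v_j(s_k)]=\Delta_n(s)\,t_V(\varepsilon s)/t_V(0).
\]
These polynomials have bounded degree and converge to $\Delta_n$ as
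$\varepsilon\to0$.

Put $y=a/(1+a)$. Then $D(y^j\omega)=\big((n+1+j)y^{j+1}-jy^j\big)\omega$. So
$D^j\omega=p_j(y)\,\omega$, where $p_j$ has degree $j$ and a positive leading
coefficient. In particular $\omega\in L^{1,d}$ for all $d$. For every antisymmetric
polynomial $Q$ it follows that
\[
Q(D_1,\dots,D_n)\prod_k\omega(a_k)=\Delta_n(y)\,T_Q(y)\prod_k\omega(a_k),
\]
where $D_k$ acts on $a_k$ and the polynomial $T_Q$ depends linearly on $Q$. For
$Q=\Delta_n$ it is a positive constant. Hence $T_{Q_\varepsilon}>0$ on $[0,1]^n$ for
small $\varepsilon$, and
\[
\Delta_n(a)\det[v_j(D)\omega(a_k)]
=\Delta_n(a)\Delta_n(y)\,T_{Q_\varepsilon}(y)\prod_k\omega(a_k)
\]
is integrable and positive almost everywhere. Normalize it, and take Haar
distributed singular vectors.
\end{proof}

\begin{example}
\label{ex:klein}
Let $n=m=2$, $A=s+2$, $B=1$ and $\omega(a)=e^{-a}$. Then
\[
(D+2)\omega=(a+2)\omega,\qquad(D+2)^2\omega=(a^2+3a+4)\omega.
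\]
The types $\V^{\rm I}_\gamma(A,B)=\spn(A,A^2+\gamma)$ with $\gamma=\mp1$ and
$\V(A^2,B^2)=\spn(1,A^2)$ give the densities $(a_2-a_1)^2e^{-a_1-a_2}$ times
\[
(a_1+2)(a_2+2)-2-\gamma\qquad\text{and}\qquad a_1+a_2+3 .
\]
These are the three ensembles \eqref{eq:example}. Their product has the weights
$(D+2)^2\tilde\omega$ and $((D+2)^4+1)\tilde\omega$, where
$\M\tilde\omega=\Gamma^3$. With $A_k=s_k+2$, the underlying identity is
\[
(A_1A_2+1)(A_1A_2-1)(A_1+A_2)=\frac{A_1^2(A_2^4+1)-A_2^2(A_1^4+1)}{A_2-A_1}.
\]
The choice $X=X_1X_2$, $Y=X_3$ also shows that the Ginibre matrix cannot be omitted
from Theorem~\ref{thm:preserver}(ii).
\end{example}

\section{Products of Alternants}
\label{sec:alternants}

This section proves Theorem~\ref{thm:alt}. By Lemma~\ref{lem:alt}(a), the space $W$
in \eqref{eq:FE} is real as well. We use the classical list of finite subgroups of
$\PGL_2(\C)$: they are cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The Klein four-group
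counts as dihedral. A rational function $f$ is a \emph{quotient map} of such a group
if $\C(f)$ is its field of invariants.

\subsection{Dimension Two}

For $n=2$, write $W_i$ and $W$ as multiples of $\spn(1,f_i)$ and $\spn(1,h)$ with
real functions $f_i$ and $h$. The space $W_i$ is trivial exactly when $f_i$ is a
M\"obius transformation.

\begin{proposition}[The Case $n=2$]
\label{prop:two}
Let $r\ge2$. Let $f_1,\dots,f_r,h$ be real non-constant meromorphic functions on a
vertical strip, and assume that no $f_i$ is a M\"obius transformation. Suppose that
\begin{equation}
\label{eq:FE2}
\prod_{i=1}^r\big(f_i(s)-f_i(t)\big)=(s-t)^{r-1}u(s)u(t)\big(h(s)-h(t)\big)
\end{equation}
with a meromorphic $u$. Then $r=m+1\ge3$, and $h$ is a quotient map of a dihedral
group $\Theta\subset\PGL_2(\C)$ of order $2m$. The $f_i$ are quotient maps of its
rotation subgroup and of its $m$ reflection subgroups.
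\end{proposition}

\begin{proof}
\emph{Step 1: The functions are rational.}
Let $\Z\subset\C^{r+1}$ be the Zariski closure of the image of
$s\mapsto(s,f_1(s),\dots,f_r(s))$, and call its coordinates $x,f_1,\dots,f_r$. It is
an irreducible variety with function field $\C(s,f_1,\dots,f_r)$. This field contains
$u$ and $uh$, as we see by inserting two generic values of $t$ into \eqref{eq:FE2}.

Choose a non-empty smooth Zariski open set $\Z^\circ\subset\Z$ on which $u$, $1/u$
and $h$ are regular and $dx$, $df_i$, $dh$ have no zeros. By Zariski density,
\eqref{eq:FE2} holds on $\Z^\circ\times\Z^\circ$, with $s-t$ read as $x(p)-x(q)$. For
$p\in\Z^\circ$, let $T_p$, $E_{i,p}$, $H_p$ be the level sets of $x$, $f_i$, $h$
through $p$. They are smooth reduced divisors in $\Z^\circ$, and
\begin{equation}
\label{eq:divisors}
E_{1,p}+\dots+E_{r,p}=(r-1)T_p+H_p .
\end{equation}

Suppose that $\dim\Z\ge2$. After relabelling and shrinking $\Z^\circ$, we may assume
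that $df_1\wedge dx$ has no zeros. Each of the level sets has exactly one branch
through $p$. By \eqref{eq:divisors}, the branch of $E_{1,p}$ is that of $H_p$, and
the branch of $E_{i,p}$ for $i\ge2$ is that of $T_p$. Since $p$ is arbitrary,
$dh\wedge df_1=0$ and $df_i\wedge dx=0$ for $i\ge2$. So $x$ is constant on every
component of $E_{i,p}$ for $i\ge2$, and on no component of $E_{1,p}$ or $H_p$.
Therefore $\sum_{i\ge2}E_{i,p}=(r-1)T_p$, and since the divisors are reduced,
$E_{2,p}=T_p$. Thus $(x,f_2)$ maps $\Z^\circ$ into a plane curve whose two projections
are generically injective. This makes $f_2$ a M\"obius function of $x$, contrary to
our assumption.

Hence $\Z$ is a curve, and \eqref{eq:divisors} says that for all $p,q\in\Z^\circ$
\begin{equation}
\label{eq:count}
\#\{i:\ f_i(p)=f_i(q)\}=(r-1)\mathbf 1_{x(p)=x(q)}+\mathbf 1_{h(p)=h(q)} .
\end{equation}
Distinct points are separated by some coordinate. So if $p\ne q$ and $x(p)=x(q)$, then
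exactly one $f_j$ separates $p$ from $q$, and $h(p)\ne h(q)$.

Suppose that $x$ has degree greater than one on the smooth compact model of $\Z$. For
all but finitely many $p$, the fibres of $x,f_1,\dots,f_r$ through $p$ are reduced and
lie in $\Z^\circ$. For such a $p$, take $q\ne p$ with $x(q)=x(p)$, the index $j$ which
separates them, and any $i\ne j$. We claim that $x$ and $f_i$ have the same fibre
through $p$.
\begin{itemize}
\item If $f_i(p')=f_i(p)$ and $x(p')\ne x(p)$, then \eqref{eq:count} for the pairs
$(p,p')$ and $(q,p')$ gives $h(p)=h(p')=h(q)$. This is impossible.
\item If $x(p')=x(p)$ and $f_i(p')\ne f_i(p)$, then $f_j(p')=f_j(p)$. So both $f_i$ and
$f_j$ separate $p'$ from $q$, which is also impossible.
\end{itemize}
Varying $p$, we find an $f_i$ which has two different fibres in common with $x$. Then
$f_i$ is a M\"obius function of $x$, again a contradiction. So $x$ has degree one, and
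all $f_i$ and $h$ are rational functions with real coefficients.

\smallskip
\emph{Step 2: A finite geometry.}
For a rational function $f=P/Q$ in lowest terms, put
\[
\Phi_f(s,t):=\frac{P(s)Q(t)-P(t)Q(s)}{s-t}.
\]
This polynomial is square-free, and it has no factor which depends on one variable
only. So \eqref{eq:FE2} gives $\prod_i\Phi_{f_i}\doteq\Phi_h$, and the $\Phi_{f_i}$ are
pairwise coprime.

Let $\mathcal L$ be the Galois closure of $\C(s)/\C(h)$, with Galois group $\G$. Let
$\Omega\subset\mathcal L$ be the set of the $d=\deg h$ conjugates of $s$. They are
transcendental over $\C$. Hence any two distinct $p,q\in\Omega$ satisfy
$f_i(p)=f_i(q)$ for exactly one $i$. We call the level sets of $f_i$ in $\Omega$ the
\emph{lines of direction $i$}. Each has $\deg f_i\ge2$ points, and two points lie on
exactly one line.

The group $\G$ acts faithfully and transitively on $\Omega$ and maps every line to a line
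of the same direction. Conjugation of the coefficients is an automorphism of $\C(s)$
which fixes $s$ and $h$. It extends to an automorphism $\kappa$ of $\mathcal L$. Since all
$f_i$ are real, $\kappa$ also maps every line to a line of the same direction.

We claim:
\begin{equation}
\label{eq:rigid}
\parbox{0.78\textwidth}{a direction-preserving permutation of $\Omega$ with two fixed
points is the identity.}
\end{equation}
Indeed, let $p,q$ be fixed, and let $p'$ lie off the line $pq$. Such points exist since
$r\ge2$. The lines $pp'$ and $qp'$ are distinct and invariant, so their intersection $p'$
is fixed. The same argument for the pair $p,p'$ shows that the remaining points of the
line $pq$ are fixed.

Thus $\G$ is regular or a Frobenius group. By Frobenius' theorem
\cite[Theorem 7.2]{Isaacs}, the identity and the fixed-point-free elements form a normal
subgroup $N$ which acts regularly on $\Omega$. The index $[\G:N]$ divides $d-1$, because
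the stabilizer of $s$ acts freely on the other points. Let $N_i\subset N$ be the
stabilizer of the line of direction $i$ through $s$. These subgroups are proper and
non-trivial, and every $\nu\ne1$ in $N$ lies in exactly one of them. In particular, $N$
is not cyclic. The automorphism $\kappa$ normalizes $N$ and each $N_i$.

We also note that
\begin{equation}
\label{eq:four}
d=4\quad\Longrightarrow\quad\mathcal L=\C(s).
\end{equation}
For then all $f_i$ have degree two, so the second point on each line through $s$ belongs
to $\C(s)$.

\smallskip
\emph{Step 3: The covering $h$ is Galois.}
Let $\Y$ be the compact Riemann surface of $\mathcal L$, and let $g$ be its genus. By
\eqref{eq:rigid}, an inertia generator of order $e$ acts on $\Omega$ with cycles of length
$e$ and at most one fixed point. Let $\alpha$ be the sum of $1-1/e$ over the branch points
of $h$ without such a fixed point, and let $\beta$ be the sum over those with one. The
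Riemann--Hurwitz formula for $h$ and for $\Y\to\Y/\G$ gives
\[
2d-2=d\alpha+(d-1)\beta,\qquad
2g-2=|\G|(\alpha+\beta-2)=-\frac{|\G|\,\alpha}{d-1}.
\]
So $g\le1$.

Suppose that $g=1$, and write $\Y=\C/\Lambda$. Then $\alpha=0$, so every element of $\G$
with a fixed point on $\Y$ has a fixed point in $\Omega$. Thus $N$ acts freely on $\Y$ and
is a group of translations.

Take non-zero $a\in N_i$ and $b\in N_j$ with $i\ne j$, and let $e$ be the order of $a$.
The element $a+b$ lies in a third subgroup of the partition. So $e(a+b)=eb$ lies in two of
these subgroups and is zero. By symmetry, $a$ and $b$ have the same order. Hence all
non-zero elements of $N$ have the same order $\ell$, which must be prime. Since $N$ is not
cyclic, it is the full $\ell$-torsion group, isomorphic to $\Lambda/\ell\Lambda$, and the
$N_i$ are all its subgroups of order $\ell$.

Now $\kappa$ induces an antiholomorphic automorphism of $\Y$. Its linear part
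$z\mapsto c\bar z$ is an automorphism of $\Lambda$ with trace zero. It preserves every
$N_i$, so it acts on $\Lambda/\ell\Lambda$ as a non-zero scalar $\lambda$, and
$2\lambda\equiv0\pmod\ell$. Therefore $\ell=2$ and $d=4$. By \eqref{eq:four} this
contradicts $g=1$.

So $g=0$, and $\G$ is isomorphic to a finite subgroup of $\PGL_2(\C)$. The proper
non-cyclic normal subgroups of these groups are the dihedral subgroups of index two in
dihedral groups, the four-group in $A_4$ and in $S_4$, and $A_4$ in $S_4$. The index
divides $|N|-1$ only for the four-group in $A_4$. There $d=4$, and \eqref{eq:four} rules
this out. Hence $N=\G$ and $\mathcal L=\C(s)$. Thus $h$ is a quotient map of a non-cyclic
group $\Theta\subset\PGL_2(\C)$, and the $f_i$ are quotient maps of subgroups $\Theta_i$
which partition $\Theta$.

\smallskip
\emph{Step 4: The group is dihedral.}
We now have $\Omega=\{\theta(s):\theta\in\Theta\}$, and $\kappa$ acts by the involution
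$\theta\mapsto\bar\theta$. If the identity were its only fixed point, $\Theta$ would have
odd order and would be cyclic. So $\kappa$ has two fixed points, and \eqref{eq:rigid} gives
$\Theta\subset\PGL_2(\R)$. Finite subgroups of $\PGL_2(\R)$ are cyclic or dihedral. Hence
$\Theta$ is dihedral, of order $2m\ge4$, say.

A generator of the rotation subgroup lies in some $\Theta_i$. Being proper, this $\Theta_i$
is the rotation subgroup. The other parts meet it trivially, so they are the $m$ subgroups
generated by the reflections.
\end{proof}

In a suitable M\"obius coordinate $z=A/B$, the group $\Theta$ consists of the maps
$z\mapsto\zeta^lz$ and $z\mapsto\zeta^l/z$. Its reflection subgroups and its rotation
subgroup have the quotient maps
\begin{equation}
\label{eq:quotients}
z+\zeta^l/z\quad(l=1,\dots,m)\qquad\text{and}\qquad z^m .
\end{equation}
This proves Theorem~\ref{thm:alt} for $n=2$.

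\subsection{Higher Dimensions}

For $n\ge3$ we freeze all but two variables. The resulting dihedral group may or may not
depend on the frozen variables. These two possibilities produce the families II and I,
respectively.

\begin{proof}[Proof of Theorem~\ref{thm:alt} for $n\ge3$]
\emph{Step 1: Reduction to polynomials.}
By Lemma~\ref{lem:alt}(c), for almost all real $\sigma=(\sigma_3,\dots,\sigma_n)$ in the
strip, the spaces $W_i^\sigma$ are two-dimensional, real and non-trivial. They satisfy
\eqref{eq:FE} with a multiple of $W^\sigma$ on the right. Call such $\sigma$ \emph{good}.
Proposition~\ref{prop:two} applies to every good $\sigma$. In particular $r=m+1\ge3$.

Choose real points $p_1,\dots,p_n$ such that any $n-2$ of them form a good $\sigma$ and such
that $W$ has a Lagrange basis $e_1,\dots,e_n$ at these points. Then $\spn(e_1,e_j)$ is a space
$W^\sigma$, so $e_j/e_1$ is rational. Hence $W$ is a multiple of a space $V$ of polynomials
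without a common zero. In the same way, each $W_i$ is a multiple of such a space $V_i$. Fix
bases, and let $F,F_i:\PP^1\to\PP^{n-1}$ be the maps which they define.

Let $\F\subset\C$ be a countable algebraically closed field containing the coefficients of these
bases. Fix a good $\sigma$ whose coordinates are algebraically independent over $\F$; almost every
$\sigma$ will do. Let $\K\subset\C$ be the algebraic closure of $\F(\sigma)$. Let $h$ be the ratio
of a basis of $V^\sigma$ with coefficients in $\F(\sigma)$. Let $\Theta\subset\PGL_2(\K)$ be its
dihedral group from Proposition~\ref{prop:two}, and let $\Theta_i$ be the subgroup belonging to
$V_i^\sigma$. We number them so that $\Theta_{m+1}$ is the rotation subgroup, and we put
\[
\Theta_0:=\Theta\cap\PGL_2(\F).
\]
From now on reality is not needed, and we may change the variable by M\"obius transformations
over $\F$.

\smallskip
\emph{Step 2: The index of $\Theta_0$ is at most two.}
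First, every irreducible curve in the set $\{(s,t):F(s)=F(t)\}$ is the graph of an element of
$\Theta_0$. Indeed, $h$ is a ratio of linear forms in $F$. So the curve lies in $\{h(s)=h(t)\}$,
which is the union of the graphs of the elements of $\Theta$. It is defined over $\F$ because it
is a component of an $\F$-variety.

Suppose that $\Theta_0\ne\Theta$. The reflections generate $\Theta$, and an involution is
determined by its fixed points. So some reflection has a fixed point $a\notin\PP^1(\F)$. The
stabilizer of $a$ in $\Theta$ is cyclic, hence of order two. The orbit $\Theta a$ therefore consists
of $m$ critical points of $h$, and we may assume that it does not contain $\infty$. The member of
$V^\sigma$ which corresponds to the value $h(a)$ is a polynomial
\[
P=c_1P_1+\dots+c_nP_n\ne0,\qquad c_j\in\K,
\]
where $P_1,\dots,P_n$ is the fixed basis of $V$. It vanishes at $\sigma_3,\dots,\sigma_n$, and it has
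a multiple zero at every $b\in\Theta a$. Normalize it so that one of the $c_j$ equals one.

We now use the classical argument behind biduality for projective curves. The derivations
$\partial/\partial\sigma_k$ extend to $\K$, and we let them act on coefficients. The $\sigma_k$ are
algebraic over $\F(c_1,\dots,c_n)$, so this field has transcendence degree $n-2$, and the Jacobian
$(\partial c_j/\partial\sigma_k)$ has rank $n-2$. In view of the normalization,
\[
P,\quad\partial P/\partial\sigma_3,\quad\dots,\quad\partial P/\partial\sigma_n
\]
are $n-1$ linearly independent elements of $V$. For $b\in\Theta a$, differentiating $P(b)=0$ and
using $P'(b)=0$ shows that all of them vanish at $b$. They determine a single point of $\PP^{n-1}$,
so $F(b)=F(a)$.

The point $(a,b)$ is not defined over $\F$, so it is not an isolated point of $\{F(s)=F(t)\}$. It
lies on a curve in this set, and hence $b\in\Theta_0a$. We conclude that $|\Theta_0|\ge m$.

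\smallskip
\emph{Step 3: Subgroups which are defined over $\F$.}
Suppose that $\Theta_i\subset\Theta_0$, and let $f$ be a quotient map of $\Theta_i$ over $\F$. We
claim that
\begin{equation}
\label{eq:veronese}
V_i\text{ is a multiple of }\spn(1,f,\dots,f^{n-1}).
\end{equation}
For $\theta\in\Theta_i$, the $n$ points $F_i(s),F_i(\theta s),F_i(\sigma_3),\dots,F_i(\sigma_n)$ are
linearly dependent for all $s$. This is a polynomial identity over $\F$, so it persists for all values
of $\sigma$. The image of $F_i$ spans $\PP^{n-1}$, and therefore $F_i\circ\theta=F_i$.

Thus $V_i$ is a multiple of $V'\circ f$ for a space $V'$ of rational functions defined over $\F$. Put
$\sigma'=(f(\sigma_3),\dots,f(\sigma_n))$. The ratio of a basis of $V_i^\sigma$ has degree
$|\Theta_i|=\deg f$, so $(V')^{\sigma'}$ is trivial. By \eqref{eq:restrict}, the rational function
$\partial_1\partial_2\ln\tau_{V'}$ vanishes at $(s,t,\sigma')$ for all $s,t$. The coordinates of
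$\sigma'$ are algebraically independent over $\F$, so it vanishes identically. By
Lemma~\ref{lem:alt}(b), $V'$ is trivial, which proves \eqref{eq:veronese}.

If $\Theta_0=\Theta$, then \eqref{eq:veronese} holds for every $i$. By \eqref{eq:quotients}, the $V_i$
are multiples of the spaces of a dihedral family with $\bullet={\rm I}$.

\smallskip
\emph{Step 4: Index two.}
It remains to treat $[\Theta:\Theta_0]=2$. Then $\Theta$ normalizes $\Theta_0$. If $\Theta_0$ were not
cyclic, its normalizer in $\PGL_2(\C)$ would be finite and hence contained in $\PGL_2(\F)$, which is
impossible. So $\Theta_0$ is cyclic of order $m$. Thus $\Theta_0=\Theta_{m+1}$, after renumbering if
$m=2$.

Choose a coordinate $z$ over $\F$ in which $\Theta_0=\{z\mapsto\zeta^lz\}$, and express $V_i$ and
$\sigma$ in this coordinate. We may number the reflections so that $\Theta_l$ is generated by
$z\mapsto\zeta^lc/z$ for $l=1,\dots,m$, where $c\in\K\setminus\F$. By \eqref{eq:veronese}, $V_{m+1}$ is a
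multiple of $\V(z^m,1)$.

Fix $l\le m$, and consider the symmetric polynomial $\tau:=\tau_{V_l}\in\F[z_1,\dots,z_n]$. By
\eqref{eq:restrict},
\[
\tau(z_1,z_2,\sigma)\doteq e(z_1)\,e(z_2)\,(z_1z_2-\zeta^lc)
\]
for some polynomial $e$. Since $\sigma$ is algebraically independent over $\F$, exactly one irreducible
factor $\varphi$ of $\tau$ involves both $z_1$ and $z_2$. It occurs with multiplicity one and has the
form
\[
\varphi=Q_1(z_3,\dots,z_n)\,z_1z_2-Q_0(z_3,\dots,z_n),\qquad Q_0(\sigma)/Q_1(\sigma)=\zeta^lc .
\]
As $c\notin\F$, the factor $\varphi$ involves one of $z_3,\dots,z_n$. By uniqueness it is invariant, up to
a constant, under permutations of these variables, so it involves all $n$ variables. By symmetry and
uniqueness again, no other irreducible factor of $\tau$ involves two variables. A factor in one variable
would give a common zero of $V_l$. Hence $\tau\doteq\varphi$.

So $\tau$ is symmetric and affine in each variable, and none of its monomials contains $z_1$ without
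$z_2$. This leaves only
\[
\tau\doteq z_1\cdots z_n-\zeta^l\gamma,\qquad\gamma=c\,\sigma_3\cdots\sigma_n\ne0 .
\]
The constant $\gamma$ does not depend on $l$, and we rescale $z$ so that $\gamma=1$. By \eqref{eq:tauV},
\eqref{eq:q} and Lemma~\ref{lem:alt}(a), $V_l=\V^{\rm II}_{\zeta^l}(z,1)$. Writing $z=A(s)/B(s)$, we obtain
a dihedral family with $\bullet={\rm II}$.
\end{proof}

\begin{remark}
Reality cannot be dropped from Theorem~\ref{thm:alt}. Take any partition of a finite subgroup of
$\PGL_2(\C)$ into subgroups, for instance that of $A_5$ into its maximal cyclic subgroups. The quotient maps
$f_i$ of the parts give a solution $W_i=\spn(1,f_i,\dots,f_i^{n-1})$ of \eqref{eq:FE}. Our proof shows that
the tetrahedral, octahedral and icosahedral solutions cannot come from real weights.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have determined all products of independent polynomial ensembles on $\GL(n,\C)$ which are again
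polynomial, in the full generality of the definition in \cite{KKb}. For two factors, the derivative type
condition of Kieburg and K\"osters is necessary as well as sufficient. For more factors, the only additional
mechanism is the partition of a dihedral group, and it is realized by probability ensembles in every
dimension $n\ge2$. Moreover, a bi-unitarily invariant matrix preserves all polynomial ensembles exactly when
its spherical transform factorizes.

Two related questions are not settled here. First, our results concern the form \eqref{eq:PE}. They do not
decide when the singular values of a product form a determinantal process of some other kind. Second, sums of
Hermitian matrices lead to the same functional equation, with Fourier transforms in place of Mellin transforms
\cite{KR}. Theorem~\ref{thm:alt} applies to the two-sided Laplace transforms when the weights have exponential
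moments. Without such moments the transforms need not be analytic, and we do not know whether further
exceptions occur.

\end{document}
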